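\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\ud}{\mathrm d}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
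\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\noindent}

\begin{document}

\title{The Devil's staircase of the quasi-geostrophic limit:\\ non-convergence at a dense set of rotation-stratification ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the inviscid Boussinesq equations on a periodic box, rapid rotation and strong stratification are known to produce long-lived smooth flows that follow the quasi-geostrophic (QG) equation, provided that the ratio $\mu=\Omega/N$ avoids a set of resonant values. Babin, Mahalov, Nicolaenko and Zhou predicted that the resonances create a ``Devil's staircase of convergence results''. We prove this prediction, and we show that resonances can destroy the QG approximation itself. On every box we construct one smooth initial datum and a set of ratios, dense in $(0,\frac12)\cup(2,\infty)$, at which the limit system blows up at a finite time $T_\mu$. By that time the classical solutions lose their uniform bounds in $H^\sigma$, for any prescribed $\sigma>0$, and the QG error ceases to be $O(1/N)$. After that time, energy-conserving weak solutions whose data converge strongly to the datum need not converge to the QG flow, even weakly: they can turn almost all of the wave energy into a geostrophic flow. None of this happens for ratios outside a countable set, and the range $(0,\frac12)\cup(2,\infty)$ is optimal.
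\end{abstract}

\section{Introduction}

\subsection{Quasi-geostrophy on a periodic box}

Let $\bbT=\prod_{i=1}^3\bbR/2\pi\ell_i\bbZ$ be a box with arbitrary periods. We consider mean-zero solutions $u=(v,\theta)$ on $\bbT$ of
\begin{equation}\label{main}
\left\{\begin{aligned}
\partial_t v+(v\cdot\nabla)v&=-\Omega e_3\times v-\nabla \mathrm p+N\theta e_3,\\
\partial_t\theta+(v\cdot\nabla)\theta&=-Nv_3,\\
\nabla\cdot v&=0.
\end{aligned}\right.
\end{equation}
The positive constants $\Omega$ and $N$ measure rotation and stratification. Put
\[
\mu=\frac\Omega N,\qquad \nabla_\mu=(-\partial_2,\partial_1,0,\mu\partial_3)^\top,\qquad \Delta_\mu=\nabla_\mu\cdot\nabla_\mu,\qquad P_\mu u=\nabla_\mu\Delta_\mu^{-1}(\nabla_\mu\cdot u).
\]
The field $P_\mu u$ is the balanced part of $u$, and $u-P_\mu u$ consists of inertia-gravity waves. According to Charney's approximation \cite{Charney}, for large $N$ the waves average out and the flow with datum $u_0$ follows $\nabla_\mu\psi^\mu$, where
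\begin{equation}\label{QG}
(\partial_t-\partial_2\psi^\mu\,\partial_1+\partial_1\psi^\mu\,\partial_2)\Delta_\mu\psi^\mu=0,\qquad \nabla_\mu\psi^\mu|_{t=0}=P_\mu u_0 .
\end{equation}
Smooth solutions of \eqref{QG} are global, because $\|\Delta_\mu\psi^\mu\|_{L^\infty}$ is conserved; see \cite{BB} and \cite[Appendix A.2]{JKL}.

\subsubsection{Goal of this paper}

Since \eqref{QG} never breaks down, one may hope that it describes \eqref{main} on every bounded time interval once $N$ is large. This is known when $\mu$ admits no three-wave resonance. We ask whether that restriction comes from the method or from the equations. We show that it comes from the equations, on every box and for a dense set of ratios.

\subsection{Summary}

\begin{itemize}[leftmargin=1.5em]
\item \textbf{Blow-up at a dense set of ratios.} For one smooth datum, the lifespan $T_\mu$ of the limit system is finite on a dense subset of $(0,\frac12)\cup(2,\infty)$, although it is infinite off a countable set (Theorem~\ref{thm_main}). The same holds for almost every datum in a linear class of planar flows (Theorem~\ref{thm_as}).
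\item \textbf{Non-convergence of the balanced part.} For the first datum the QG approximation is valid exactly until $T_\mu$. The failure is not a persistent oscillation around the QG flow. The weak limit itself can be a different balanced flow.
\item \textbf{Width of the steps.} When $\mu\to\nu$, the resonances of $\nu$ have their full effect if $N|\mu-\nu|\to0$, and no effect if $N|\mu-\nu|\to\infty$ (Theorem~\ref{thm_dich}). The discontinuity and non-uniformity predicted in \cite{BMNZ} follow (Corollary~\ref{cor_stair}).
\end{itemize}

\subsection{Background}

\subsubsection{Previous works on the QG limit}

Bourgeois and Beale \cite{BB} justified \eqref{QG} for nearly balanced data. Embid and Majda \cite{EM} treated general periodic data on a short time interval, using Schochet's averaging method \cite{Schochet}. Babin, Mahalov, Nicolaenko and Zhou \cite{BMNZ} reached arbitrarily long times for Burger numbers outside a null set. (On a fixed box the Burger number is a multiple of $\mu^{-2}$.) With viscosity, global regularity for large $N$ holds at the resonant parameters as well \cite{BMN00}; see also \cite{Gallagher}. Three-wave resonances are absent for $\frac12\le\mu\le2$ \cite{SW}. This fact was recently used in \cite{DMX} to extend the lifespan of vertical-slice flows on $\bbR^2$.

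It was observed in \cite{BMNZ} that the limit equations change discontinuously at the resonant Burger numbers. The authors inferred that their solutions should do so too, and that the convergence cannot be uniform. They called this the Devil's staircase of convergence results. Jo, Kim and Lee \cite{JKL}, whose paper is our starting point, point out that no proof was given. They study the question on $\bbR^3$, where dispersion removes the waves unless $\mu=1$ (see also \cite{Takada,MS}). They show that for $\mu=1$, or $N|\mu-1|\to0$, the waves persist and prevent convergence in $W^{1,\infty}$. Their result does not concern weak limits, and the resonances of a box are outside its scope.

\subsubsection{Cascades and weak solutions}

The closest earlier work on growth in a resonant system that we know of is by Golse, Mahalov and Nicolaenko \cite{GMN}. For rotating Euler flows in resonant cylinders, they obtained large but finite bursts of enstrophy from single triads and coupled pairs of triads. They also raised the question of singularities driven by infinitely many triads. We find inside the limit of \eqref{main} an exact infinite chain of triads. It contains a lattice of Toda type, in the variables of Flaschka \cite{Flaschka}, with geometrically growing coefficients. Its blow-up is related to that of the dyadic model \cite{KP}, and the use of tiny seeds to delay each transfer of energy resembles the design of Tao \cite{Tao}. The recent singularity constructions for the Euler equations (see \cite{Zheng} and its references) address a different question and are not used.

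The blow-up leaves energy at all small scales. We show that an arbitrarily small Reynolds stress can feed on this energy and reach a fixed size in a fixed time. This is an inverse cascade of error in the sense of Lorenz \cite{Lorenz}; compare the vortex sheet solutions of \cite{Sz}. The passage from Reynolds stresses to weak solutions follows De Lellis and Sz\'ekelyhidi \cite{DLS} and uses the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. The convergence statements in the Appendix rest on the known methods of \cite{Schochet,EM,BMNZ,BDS}. We include their proofs because we need them in a particular form.

\section{Main results}

Integrals over $\bbT$ are normalized to total mass one, and $\Lambda=\prod\ell_i^{-1}\bbZ$. Let $H^s$ be the space of real mean-zero fields $u=(v,\theta)$ with $\nabla\cdot v=0$ and $\|u\|_{H^s}^2=\sum|\xi|^{2s}|\widehat u(\xi)|^2<\infty$. Let $H^\infty=\bigcap H^s$, and let $\bbP$ be the orthogonal projection onto $H^0$. Then \eqref{main} reads
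\begin{equation}\label{UEQ}
\Res(u):=\partial_tu+NL_\mu u+B(u,u)=0,
\end{equation}
where $L_\mu u=\bbP(-\mu v_2,\mu v_1,-\theta,v_3)$ and $B(u,u')=\bbP(v\cdot\nabla)u'$. The operator $L_\mu$ is skew-adjoint, and $P_\mu$ is the orthogonal projection onto its kernel. The \emph{limit system}, which governs $e^{tNL_\mu}u$ as $N\to\infty$, is
\begin{equation}\label{LS}
\partial_tU+B_\mu(U,U)=0,\qquad B_\mu(U,U')=\lim_{S\to\infty}\frac1{2S}\int_{-S}^Se^{\tau L_\mu}B(e^{-\tau L_\mu}U,e^{-\tau L_\mu}U')\,\ud\tau .
\end{equation}
For $u_0\in H^\infty$, we denote by $U_\mu$ its maximal smooth solution with datum $u_0$, and by $T_\mu\in(0,\infty]$ the lifespan of $U_\mu$.

The wave frequencies are $\pm N\omega_\mu(\xi)$, with
\[
\omega_\mu(\xi)=|\xi|^{-1}(\xi_1^2+\xi_2^2+\mu^2\xi_3^2)^{1/2}.
\]
A \emph{resonant triad} consists of three vectors of $\Lambda\setminus\{0\}$ with sum zero, such that one of their three frequencies is the sum of the other two. Let $\cR$ be the set of $\mu$ that admit a resonant triad. By Lemma~\ref{lem_phase}, it is a countable subset of
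\[
\cO=(0,\tfrac12)\cup(2,\infty).
\]

\begin{definition}
A distributional solution of \eqref{UEQ} on $[0,T]$ is \emph{admissible} if it is weakly continuous in $H^0$ and $\|u(t)\|_{L^2}\le\|u(0)\|_{L^2}$. It is \emph{conservative} if $u\in C([0,T];H^0)$ and $\|u(t)\|_{L^2}$ is constant.

Fix $u_0$ and parameters $N_k\to\infty$, $\mu_k\to\nu$. Consider sequences $u^{(k)}$ of solutions on $[0,T]$ with these parameters such that $u^{(k)}(0)\to u_0$ strongly in $L^2$. The QG approximation is \emph{valid on $[0,T]$} if every such sequence of admissible solutions converges to $\nabla_\nu\psi^\nu$ weakly in $L^2((0,T)\times\bbT)$. A smooth field $w=P_\nu w$ on $[0,T]\times\bbT$ is \emph{attainable} if some such sequence of conservative solutions satisfies
\[
u^{(k)}\rightharpoonup w\ \text{ in }L^2((0,T)\times\bbT),\qquad P_\nu u^{(k)}\to w\ \text{ in }C([0,T];H^{-1}).
\]
\end{definition}

\subsection{Non-convergence at a dense set of ratios}

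\begin{theorem}\label{thm_main}
Fix any box $\bbT$ and any $\sigma\in(0,1)$. There exist a datum $u_0\in H^\infty$, whose QG flow is zero for every $\mu$, and a set $\cD\subset\cR$, dense in $\cO$, with the following properties. Let $\mu$ be fixed, let $N_k\to\infty$, and let $u_k$ be the maximal classical solution of \eqref{UEQ} with $N=N_k$ and datum $u_0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\mu\notin\cR$, then $T_\mu=\infty$. For every $\mu$ and every $T<T_\mu$, the QG approximation is valid on $[0,T]$. Moreover, for large $k$ the solution $u_k$ exists on $[0,T]$, and $\|u_k\|_{H^\sigma}+N_k\|P_\mu u_k\|_{L^2}$ is bounded there uniformly in $k$.
\end{enumerate}
For every $\mu\in\cD$, on the other hand:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,start=2]
\item $T_\mu<\infty$, and $\|U_\mu(t)\|_{H^\sigma}\to\infty$ as $t\uparrow T_\mu$.
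\item With suprema taken over the times $t<T_\mu$ at which $u_k$ exists,
\[
\lim_{k\to\infty}\sup_t\|u_k(t)\|_{H^\sigma}=\infty,\qquad \lim_{k\to\infty}N_k\sup_t\|P_\mu u_k(t)\|_{L^2}=\infty .
\]
\item For each $T_1>T_\mu$ there is $\varepsilon_0>0$ such that every smooth $w=P_\mu w$ that vanishes for $t\le T_1$ and satisfies $\|w\|_{C^1([0,T]\times\bbT)}\le\varepsilon_0$ is attainable. In particular, the QG approximation is not valid on $[0,T]$ for any $T>T_\mu$.
\item Let $w_*=P_\mu w_*$ be any smooth stationary QG flow with $\|w_*\|_{L^2}<\|u_0\|_{L^2}$. There is $T_2$ such that, for every $T>T_2$, some attainable field equals $w_*$ on $[T_2,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range $\cO$ cannot be enlarged, since $\cR\subset\cO$. By scaling, $u_0$ can be made arbitrarily small in $C^\infty$. On the cube $\ell_i=1$, one ratio to which the construction applies is given by $\mu^2=171-20\sqrt{73}$. The cascade then runs through $5^j(1,0,0)$, $5^j(3,0,6)$, $5^j(2,0,6)$ and their reflections, whose frequencies are $1$, $\sqrt{73}-8$ and $9-\sqrt{73}$.
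\end{remark}

\begin{remark}
Part (iii) concerns smooth solutions with the exact datum $u_0$. It does not assert that they become singular for a fixed $N$. Parts (iv) and (v) concern weak solutions whose data converge in the energy norm, which is the class covered by (i). We do not claim that blow-up occurs at every point of $\cR$.
\end{remark}

\subsection{Fast and slow sequences for $\mu\to\nu$}

We adapt the terminology of \cite{JKL}, where $\nu=1$.

\begin{definition}
Let $N_k\to\infty$ and $\mu_k\to\nu\in(0,\infty)$. The sequence $(N_k,\mu_k)$ is \emph{fast} if $N_k|\mu_k-\nu|\to\infty$, and \emph{slow} if $N_k|\mu_k-\nu|\to0$.
\end{definition}

\begin{theorem}\label{thm_dich}
Along a fast sequence, for every $\nu$, every $u_0\in H^\infty$ and every $T>0$, the QG approximation is valid on $[0,T]$. For large $k$ the classical solutions exist on $[0,T]$, and they are bounded in each $H^s$ uniformly in $k$. Along a slow sequence the same holds for $T<T_\nu$. If the sequence is slow, $\nu\in\cD$, and $u_0$ is the datum of Theorem~\ref{thm_main}, then parts \textup{(iii)--(v)} of that theorem remain true at $\nu$, with $P_{\mu_k}$ in \textup{(iii)}.
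\end{theorem}

Let $B_\nu^\circ$ be the part of $B_\nu$ made of the interactions that are resonant for all ratios; see Section~\ref{sec_lin}. Let $\cR_*\subset\cR\cup\{1\}$ be the set of $\nu$ for which $B_\nu(U,U)\ne B^\circ_\nu(U,U)$ for some $U$. The next statement is the staircase in its original form.

\begin{corollary}\label{cor_stair}
The set $\cR_*$ contains $\cD$. For every $u_0$ in a dense $G_\delta$ subset of $H^\infty$ and every small $T>0$, the map $\mu\mapsto U_\mu\in C([0,T];H^0)$ is discontinuous exactly on $\cR_*$. For these data, the convergence $e^{tNL_\mu}u\to U_\mu$ of the classical solutions is not uniform in $\mu$ on any open interval that meets $\cO$. It is uniform on compact subsets of $[\frac12,2]\setminus\{1\}$.
\end{corollary}

\subsection{Almost sure blow-up}

The blow-up does not require tuned amplitudes. Let $\mathrm s_0=1$, and let $\mathrm s_m(x)=\sin mx$ for $m\ge1$. Consider planar velocities with undisturbed density,
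\begin{equation}\label{class}
u_0=(\partial_3\phi,0,-\partial_1\phi,0),\qquad \phi=\sum_{m,n\ge0,\ m+n\ge1}\phi_{mn}\,\mathrm s_m(x_1/\ell_1)\,\mathrm s_n(x_3/\ell_3).
\end{equation}

\begin{theorem}\label{thm_as}
Let $\phi_{mn}=\bar\phi_{mn}+\varepsilon e^{-(\log(m+n))^2}g_{mn}$, where $\bar\phi_{mn}$ is any rapidly decreasing real sequence, $\varepsilon>0$, and the $g_{mn}$ are independent standard Gaussians. Almost surely, $u_0\in H^\infty$, $T_\mu<\infty$ for every $\mu\in\cD$, and $T_\mu=\infty$ for every $\mu\notin\cR$.
\end{theorem}

\section{Preliminaries}

\subsection{Local well-posedness}

The group $e^{\tau L_\mu}$ acts isometrically on every $H^s$. Hence $B_\mu$ inherits from $B$, with constants independent of $\mu$, the identity $\langle B(U,U'),U'\rangle_{L^2}=0$ and the standard estimates
\begin{equation}\label{est}
\begin{gathered}
\|B(U,U')\|_{H^{s-1}}\le C\|U\|_{H^{s-1}}\|U'\|_{H^s},\\
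|\langle B(U,U'),U'\rangle_{H^s}|\le C\big(\|U\|_{H^3}\|U'\|_{H^s}+\|U\|_{H^s}\|U'\|_{H^3}\big)\|U'\|_{H^s}
\end{gathered}
\end{equation}
for integers $s\ge3$. By the energy method, \eqref{UEQ} and \eqref{LS} have unique smooth solutions for a time at least $c/\|u_0\|_{H^3}$. These solutions conserve energy, depend continuously on the datum, and continue as long as their $H^3$ norm is bounded.

\subsection{Linear theory}\label{sec_lin}

On each Fourier mode, $L_\mu$ has the simple eigenvalues $0$ and $\pm i\omega_\mu(\xi)$, with eigenprojections that are continuous in $\mu$; see \cite[Section 3.2]{JKL}. For trigonometric polynomials $U,U'$, we therefore have a finite expansion
\begin{equation}\label{expand}
e^{\tau L_\mu}B(e^{-\tau L_\mu}U,e^{-\tau L_\mu}U')=\sum e^{i\tau\Theta(\mu)}\,b_{\Theta,\mu}(U,U'),\qquad \Theta(\mu)=\sum_{i=1}^3\gamma_i\,\omega_\mu(\xi^i).
\end{equation}
Here $\xi^1+\xi^2+\xi^3=0$, $\gamma_i\in\{0,\pm1\}$, and the coefficients are continuous in $\mu$. The operator $B_\mu$ retains the terms with $\Theta(\mu)=0$. We let $B^\circ_\mu$ retain the terms with $\Theta\equiv0$.

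\begin{lemma}\label{lem_phase}
If $\Theta\equiv0$, then the number of nonzero $\gamma_i$ is $0$ or $2$. Otherwise the zeros of $\Theta$ are simple and lie in $\cR\cup\{1\}$. The set $\cR$ is countable and contained in $\cO$.
\end{lemma}

\begin{proof}
We have $\omega_\mu^2=1+(\mu^2-1)\xi_3^2/|\xi|^2$, so $\omega_\mu$ lies between $1$ and $\mu$. This excludes resonant triads for $\frac12<\mu<2$. At $\mu=\frac12$ or $2$, a resonant triad would have two horizontal vectors and one vertical vector, or the reverse. Such vectors cannot have sum zero.

A phase with one nonzero $\gamma_i$ never vanishes. A phase with two vanishes nowhere, or identically, or only at $\mu=1$, where the zero is simple. For three, use $\partial_\mu\omega_\mu=\frac{\mu}{\mu^2-1}(\omega_\mu-\omega_\mu^{-1})$. At a zero of $\omega_1+\omega_2-\omega_3$, the derivative equals $\frac{\mu}{1-\mu^2}(\omega_1^{-1}+\omega_2^{-1}-\omega_3^{-1})\ne0$. The zeros are thus isolated, and $\cR$ is countable.
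\end{proof}

Consequently $B_\mu=B^\circ_\mu$ for $\mu\notin\cR\cup\{1\}$, and $B^\circ_\nu$ is the limit of $B_\mu$ as $\mu\to\nu$ through such values. In particular, $B_\nu^\circ$ satisfies \eqref{est} and extends to $H^\infty$.

\subsection{Planar flows}

For $\mu\ne1$ and fields independent of $x_2$, we use the notation
\[
\begin{array}{lllll}
(X,Z)=(x_1,x_3),&V=(v_1,v_3),&R=(v_2,\theta),&(\alpha,\beta)=(\mu,1)&\text{if }\mu>1,\\
(X,Z)=(x_3,x_1),&V=(v_3,v_1),&R=(\theta,v_2),&(\alpha,\beta)=(1,\mu)&\text{if }\mu<1.
\end{array}
\]
In both cases $\alpha>\beta$ and $L_\mu(V,R)=\bbP(-DR,DV)$, where $D=\operatorname{diag}(\alpha,\beta)$. Planar wave vectors are written $\xi=(\xi_X,\xi_Z)$, and we set
\[
\xi^\perp=(-\xi_Z,\xi_X),\qquad s(\xi)=\frac{\xi_X\xi_Z}{|\xi|^2},\qquad d(\xi)=\frac{\xi_X^2}{|\xi|^2},\qquad \omega(\xi)=\omega_\mu(\xi)=\frac{|D\xi^\perp|}{|\xi|}.
\]
For $\phi=\sum\phi_\xi e^{i\xi\cdot x}$, let $[\phi]$ be the field with $V=(-\partial_Z\phi,\partial_X\phi)$ and $R=0$. Its balanced part vanishes for every ratio. One checks directly that
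\begin{equation}\label{linear}
e^{-\tau L_\mu}[e^{i\xi\cdot x}]=i\Big(\xi^\perp\cos\omega\tau,\ -D\xi^\perp\,\frac{\sin\omega\tau}{\omega}\Big)e^{i\xi\cdot x}.
\end{equation}

\begin{lemma}\label{lem_planar}
The fields $[\phi]$ form an invariant subspace of \eqref{LS}, on which
\begin{equation}\label{triad}
|\zeta|^2\dot\phi_\zeta=-G\sum_{\{\xi,\eta\}}\pm\frac{(\xi^\perp\cdot\eta)^2\big(s(\xi)+s(\eta)+s(\zeta)\big)}{\omega(\xi)\omega(\eta)}\,\phi_\xi\phi_\eta,\qquad G=\frac{\alpha^2-\beta^2}4 .
\end{equation}
The sum runs over the unordered pairs for which $(\xi,\eta,-\zeta)$ is a resonant triad. The sign is $+$ if $\omega(\zeta)=\omega(\xi)+\omega(\eta)$, and $-$ otherwise.
\end{lemma}

\begin{proof}
The map $(V,R)\mapsto(V,-R)$ anticommutes with $L_\mu$ and commutes with $u\mapsto B(u,u)$. It therefore commutes with $U\mapsto B_\mu(U,U)$, which gives the invariance.

Multiply \eqref{LS} by $[e^{-i\zeta\cdot x}]$ and integrate. The time derivative gives $|\zeta|^2\dot\phi_\zeta$. By \eqref{linear}, only resonant triads $(\xi^1,\xi^2,\xi^3)=(\xi,\eta,-\zeta)$ survive the average in $\tau$. For such a triad, choose $\varpi_i=\pm\omega(\xi^i)$ with $\sum\varpi_i=0$, and put
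\[
f_i=(\xi^i)^\perp,\qquad \mathcal A=f_1\cdot\xi^2=f_2\cdot\xi^3=f_3\cdot\xi^1,\qquad g_{ij}=f_i\cdot f_j-\frac{f_i\cdot D^2f_j}{\varpi_i\varpi_j}.
\]
The product of the three functions $\cos\varpi_i\tau$ has mean $\frac14$. If two cosines are replaced by sines, the mean is $-\frac14$. So the pair $\{\xi,\eta\}$ contributes $\frac14\mathcal A(g_{23}-g_{31})\phi_\xi\phi_\eta$ to the nonlinear term.

We have $D^2f_i=\varpi_i^2f_i+\pi_i\xi^i$ with $\pi_i=-4Gs(\xi^i)$. Hence
\[
f_2\cdot D^2f_3=\varpi_3^2\,f_2\cdot f_3+\pi_3\mathcal A=\varpi_2^2\,f_2\cdot f_3-\pi_2\mathcal A .
\]
Adding these two expressions with weights $\varpi_2$ and $\varpi_3$ gives
$\varpi_1\varpi_2\varpi_3\,g_{23}=\mathcal A(\varpi_2\pi_3-\varpi_3\pi_2)$. Cyclically, $\varpi_1\varpi_2\varpi_3\,g_{31}=\mathcal A(\varpi_3\pi_1-\varpi_1\pi_3)$. Thus
$g_{23}-g_{31}=-\mathcal A(\pi_1+\pi_2+\pi_3)/(\varpi_1\varpi_2)$, and \eqref{triad} follows.
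\end{proof}

\subsection{Resonant chains}

Fix an integer $\lambda\ge4$ with $\lambda^\sigma\ge2$. For a slope $p$, write $\omega_p$, $s_p$, $d_p$ for the values of $\omega$, $s$, $d$ at $(1,p)$. Let $\ell$ be the period in $X$ divided by the period in $Z$. The finite slopes of lattice vectors then form the set $\ell\bbQ$.

\begin{lemma}\label{lem_arith}
There is a dense subset $\cG$ of $\cO$ with the following properties. For each $\mu\in\cG$ there is a rational $\vartheta>0$ such that $p=(\lambda+1)\ell\vartheta$ and $q=(\lambda-1)\ell\vartheta$ satisfy
\begin{equation}\label{res}
\omega_p+\omega_q=\alpha,\qquad \rho:=\frac{1+pq}{1-pq}\in(1,2).
\end{equation}
Moreover, every planar resonant triad at this ratio satisfies
\begin{equation}\label{sums}
\sum_id(\xi^i)=d_p+d_q,\qquad \sum_id(\xi^i)^2=d_p^2+d_q^2 .
\end{equation}
\end{lemma}

\begin{proof}
We work in one component of $\cO$, on which $\beta/\alpha$ ranges over $(0,\frac12)$. The quantity $(\omega_p+\omega_q)/\alpha$ is strictly increasing in $\beta/\alpha$. As a function of $\vartheta>0$, it increases strictly from $2\beta/\alpha$ to $2$. The first equation in \eqref{res} thus defines a homeomorphism $\mu\mapsto\vartheta$ onto an interval.

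Write $a=p/\sqrt{1+p^2}$ and $b=q/\sqrt{1+q^2}$. The same equation gives $a+b<1$, so $ab<\frac14$ and
\[
(1-a^2)(1-b^2)=(1+ab)^2-(a+b)^2>ab(2+ab)>9a^2b^2 .
\]
Hence $pq<\frac13$ and $\rho\in(1,2)$.

For planar lattice vectors, $d(\xi)$ lies in the field $\bbK=\bbQ(\ell^2)$. Also $\omega^2=\alpha^2(1-d/\Xi)$, where $\Xi=\alpha^2/(\alpha^2-\beta^2)$. The frequencies of a resonant triad satisfy $(\sum\omega_i^2)^2=2\sum\omega_i^4$, that is,
\begin{equation}\label{minpol}
3\Xi^2-2S_1\Xi+S_1^2-2S_2=0,\qquad S_m=\sum_id(\xi^i)^m\in\bbK .
\end{equation}
For rational $\vartheta$, this holds in particular for the values $0,d_p,d_q$. The discriminant is then $16d_p^2d_q^2\,\mathcal P(\vartheta)$, where
\[
\mathcal P(\vartheta)=1+p^2+q^2+p^4-p^2q^2+q^4 .
\]
If $\mathcal P(\vartheta)$ is not a square in $\bbK$, then $\Xi\notin\bbK$. In that case \eqref{minpol} is three times the minimal polynomial of $\Xi$ for every triad, which gives \eqref{sums}.

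It remains to see that such rational $\vartheta$ are dense. As a polynomial in $\ell^2\vartheta^2$, $\mathcal P$ is quadratic with constant term $1$ and discriminant $-48\lambda^2\neq0$. If $\ell^2$ is transcendental, $\mathcal P(\vartheta)$ is therefore never a square in $\bbK$. Otherwise, let $\vartheta_0$ be a root of $\mathcal P$, necessarily simple. Every number field has completely split primes, so $\bbK(\vartheta_0)$ embeds in $\bbQ_{\mathfrak p}$ for some prime $\mathfrak p$. By the inverse function theorem, $\mathcal P$ maps a neighborhood of $\vartheta_0$ in $\bbQ_{\mathfrak p}$ onto a neighborhood of $0$. Hence $\mathcal P$ has odd valuation, and is not a square, on a nonempty open subset of $\bbQ_{\mathfrak p}$. The rational points of this subset are dense in $\bbR$, because $\bbQ$ is dense in $\bbR\times\bbQ_{\mathfrak p}$.
\end{proof}

Let $\mu\in\cG$. Call $h>0$ a \emph{base} if $(h,ph)$ and $(h,qh)$ are lattice vectors. The bases are the integer multiples of a least one. Given a base $h_0$, put $h_j=\lambda^jh_0$ and $m_j=(p-q)h_j$. The choice of $p/q$ ensures that
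\[
(p+q)h_j=m_{j+1}.
\]
The \emph{chain} with base $h_0$ is the set
\[
\Gamma=\{(0,\pm m_j),\ (\pm h_j,\pm ph_j),\ (\pm h_j,\pm qh_j):\ j\ge0\},
\]
with independent signs. We call the vectors $(0,\pm m_j)$ axial and the others oblique.

Suppose that one vector of a planar resonant triad has $d\in\{0,d_p,d_q\}$. By \eqref{sums}, the other two take the two remaining values. Up to the signs of the coordinates, the triad is then
\begin{equation}\label{shape}
(h,ph),\qquad(h,qh),\qquad(0,(p\pm q)h)
\end{equation}
for some base $h$. Hence a planar resonant triad that contains an oblique vector of $\Gamma$ lies in $\Gamma$. If $h_0$ is the least base, the same holds for the axial vectors.

\begin{lemma}\label{lem_chain}
There are constants $c_0,c_1,c_2>0$ such that the stream functions
\begin{equation}\label{ansatz}
\phi=\sum_{j\ge0}\Big(\frac{c_0y_j}{m_j}\sin m_jZ+\frac{c_1}{h_j}\re(a_je^{ih_jX})\sin ph_jZ+\frac{c_2}{h_j}\re(ib_je^{ih_jX})\sin qh_jZ\Big),
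\end{equation}
with $y_j\in\bbR$ and $a_j,b_j\in\mathbb C$, form an invariant subspace of \eqref{LS}. On it, with $a_{-1}=b_{-1}=0$,
\begin{equation}\label{chain}
\begin{gathered}
\dot y_j=\lambda^{j-1}\re(a_{j-1}\bar b_{j-1})-\rho\lambda^j\re(a_j\bar b_j),\\
\dot a_j=\lambda^j(\rho y_j-y_{j+1})\,b_j,\qquad \dot b_j=\lambda^j(\rho y_j-y_{j+1})\,a_j .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The functions \eqref{ansatz} are the real functions with spectrum in $\Gamma$ that are odd in $Z$. A resonant triad with two vectors in $\Gamma$ lies in $\Gamma$, by \eqref{shape}. Oddness is preserved by \eqref{triad}, since $s$ is odd in $\xi_Z$.

Put $Y_j=c_0y_j/m_j$, $A_j=c_1a_j/h_j$ and $A'_j=ic_2b_j/h_j$. The Fourier coefficients of $\phi$ at $(0,\pm m_j)$, $(h_j,\pm ph_j)$ and $(-h_j,\pm ph_j)$ are $\pm Y_j/(2i)$, $\pm A_j/(4i)$ and $\pm\bar A_j/(4i)$. The same holds with $q$ and $A_j'$.

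Consider the triads \eqref{shape} with $h=h_j$. If the axial vector has length $m_{j+1}$, then $(\xi^\perp\cdot\eta)^2=h_j^2m_{j+1}^2$, and the values of $s$ add up to $\pm(s_p-s_q)$. If it has length $m_j$, these quantities are $h_j^2m_j^2$ and $\pm(s_p+s_q)$. In both cases the sign is that of $s$ on the vector of slope $\pm p$. Furthermore,
\[
Gm_{j+1}(s_p-s_q)=Kh_j,\qquad Gm_j(s_p+s_q)=\rho Kh_j,\qquad K=G\,\frac{(p^2-q^2)(1-pq)}{(1+p^2)(1+q^2)}>0 .
\]
Inserting these values in \eqref{triad} gives
\begin{align*}
m_j\dot Y_j&=\frac K{4\omega_p\omega_q}\Big(\rho h_j^3\im(A_j\bar A_j')-h_{j-1}^3\im(A_{j-1}\bar A'_{j-1})\Big),\\
(1+p^2)\dot A_j&=-\frac{iKh_j}{2\alpha\omega_q}(\rho m_jY_j-m_{j+1}Y_{j+1})A_j',\\
(1+q^2)\dot A'_j&=\frac{iKh_j}{2\alpha\omega_p}(\rho m_jY_j-m_{j+1}Y_{j+1})A_j .
\end{align*}
This is \eqref{chain} if $(c_0,c_1,c_2)$ is the positive solution of
\[
\frac{Kh_0c_1c_2}{4\omega_p\omega_q}=c_0,\qquad\frac{Kh_0c_0c_2}{2\alpha\omega_q(1+p^2)}=c_1,\qquad\frac{Kh_0c_0c_1}{2\alpha\omega_p(1+q^2)}=c_2.\qedhere
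\]
\end{proof}

The norm $\|[\phi]\|_{H^s}^2$ is comparable to $\sum\lambda^{2sj}(y_j^2+|a_j|^2+|b_j|^2)$. We will follow the cascade through the sums
\begin{equation}\label{mom}
M_j=\sum_{i\le j}\rho^iy_i,\qquad\text{for which}\qquad \dot M_j=-\rho^{j+1}\lambda^j\re(a_j\bar b_j),\qquad |M_j|\le C\|\mathcal Y\|_{H^\sigma}.
\end{equation}
Here $\mathcal Y$ is the axial part of $[\phi]$. The bound is uniform in $j$, because $\rho<2\le\lambda^\sigma$.

\section{Proof of Theorem~\ref{thm_main}}

\subsection{Blow-up of a chain}

Put $\kappa=2\rho/(1+\rho^2)$, so that $\frac12<\rho^{-1}<\kappa<1$. Fix $r\in(\rho^{-1},\kappa)$ and let $\epsilon=\kappa-r$. Then
\[
\rho r>1,\qquad\lambda r^2>1,\qquad 0<\epsilon<r .
\]

\begin{proposition}\label{prop_blow}
Let $A$ be large, and let $\delta_j=e^{-A(j+1)^2}$. The smooth solution of \eqref{chain} with
\begin{equation}\label{seeds}
y_0(0)=1,\qquad y_j(0)=0\ \ (j\ge1),\qquad a_j(0)=b_j(0)=\delta_j\ \ (j\ge0)
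\end{equation}
has a finite lifespan $T_*$. There are times $t_j\uparrow T_*$ such that
\begin{equation}\label{recoil}
a_j(t_j)^2\ge\tfrac12\epsilon r^{2j+1},\qquad M_j(t)\le1-(\rho r)^{j+1}\quad\text{for }t_j\le t<T_* .
\end{equation}
In particular, its $H^\sigma$ norm tends to infinity as $t\uparrow T_*$.
\end{proposition}

\begin{proof}
We have $a_j=b_j>0$ on $[0,T_*)$. Define the increasing functions
\[
I_j(t)=\lambda^j\int_0^ta_j^2,\qquad Q_j(t)=\lambda^j\int_0^tI_j\qquad(j\ge0),
\]
and set $I_{-1}=1$. Then $y_j=I_{j-1}-\rho I_j$, $M_j=1-\rho^{j+1}I_j$, and
\begin{equation}\label{loga}
\dot a_j=\lambda^j\big(\rho I_{j-1}-(1+\rho^2)I_j+\rho I_{j+1}\big)a_j .
\end{equation}
Let $\tau_j=3A(j+1)^2\epsilon^{-1}(\lambda r)^{-j}$, $T_0=\sum\tau_j$ and $C_0=1+\epsilon^{-1}$. Note that $T_0$ is a constant multiple of $A$.

\step{Step 1. Smallness ahead of the front}
Let $j\ge0$, $t<T_*$ and $t\le T_0$, and suppose that $Q_j(t)\le C_0$. We claim that, on $[0,t]$,
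\begin{equation}\label{tail}
a_i\le e^{3\lambda C_0}\delta_i,\qquad Q_i\le\lambda^iT_0I_i\le\delta_i\qquad\text{for all }i>j .
\end{equation}
The function $\sup_{i>j}Q_i$ vanishes at time $0$, and it is continuous because the solution is smooth. As long as it is at most $1$, \eqref{loga} gives
\[
a_i\le\delta_i\exp(\rho\lambda Q_{i-1}+\rho\lambda^{-1}Q_{i+1})\le e^{3\lambda C_0}\delta_i .
\]
Then $\lambda^iT_0I_i\le T_0^2\lambda^{2i}e^{6\lambda C_0}\delta_i^2\le\delta_i\le\frac12$ for all $i>j$, if $A$ is large. The claim follows by continuity.

\step{Step 2. Advance of the front}
Set $t_{-1}=0$. We construct by induction times $t_j<T_*$ with
\[
t_{j-1}<t_j\le t_{j-1}+\tau_j,\qquad I_j(t_j)=r^{j+1},\qquad Q_j(t_j)\le C_0 .
\]
Let $\iota=I_j(t_{j-1})$. By Step 1, or trivially if $j=0$, we have $Q_j(t_{j-1})\le\lambda^jT_0\iota\le\delta_j$. For large $A$, this gives $\iota\le\frac12\epsilon r^j$. By \eqref{loga}, it also gives $a_j(t_{j-1})\ge\delta_je^{-5\delta_j}\ge\frac12\delta_j$.

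Consider any $t\in[t_{j-1},T_*)$ with $I_j(t)\le r^{j+1}$. On $[t_{j-1},t]$ we have $I_{j-1}\ge r^j$, so \eqref{loga} yields
\[
\frac{\ud}{\ud t}a_j^2\ge(1+\rho^2)(\kappa r^j-2I_j)\dot I_j .
\]
Integrate, and use $\kappa r^j-I_j-\iota\ge\frac12\epsilon r^j$. We obtain
\begin{equation}\label{grow}
\lambda^{-j}\dot I_j=a_j^2\ge\tfrac14\delta_j^2+(1+\rho^2)(I_j-\iota)(\kappa r^j-I_j-\iota)\ge\tfrac14\delta_j^2+\epsilon r^j(I_j-\iota).
\end{equation}
This differential inequality has two consequences:
\[
t-t_{j-1}\le\frac{\log(1+4\delta_j^{-2})}{\epsilon(\lambda r)^j}\le\tau_j,\qquad
Q_j(t)\le\lambda^jT_0\iota+\lambda^j\int_{t_{j-1}}^t(I_j-\iota)\le\delta_j+\frac{r^{j+1}}{\epsilon r^j}\le C_0 .
\]
So \eqref{tail} holds at all these times. Together with the conservation of energy, it bounds the $H^3$ norm. Hence $I_j$ reaches $r^{j+1}$ at some time $t_j<T_*$, and the induction closes.

The first bound in \eqref{recoil} is \eqref{grow} at $t_j$. The second follows from $I_j\ge r^{j+1}$. By \eqref{mom}, the $H^\sigma$ norm on $[t_j,T_*)$ is at least $c((\rho r)^{j+1}-1)$. Thus $T_*=\lim t_j\le T_0$.
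\end{proof}

\subsection{One datum for a dense set of ratios}

A \emph{direction} will mean a planar vector up to scaling and up to the signs of its coordinates. Let $C_\mu$ be the set of the three directions in the chains of $\mu\in\cG$. It consists of a coordinate axis and two oblique directions.

\begin{lemma}\label{lem_select}
There is a dense subset $\cD=\{\nu_1,\nu_2,\dots\}\subset\cG$ of $\cO$ with the following properties. The oblique directions of different $\nu_n$ are different. No resonant triad for $\nu_n$ has two vectors with directions in $\big(\bigcup_{n'}C_{\nu_{n'}}\big)\setminus C_{\nu_n}$.
\end{lemma}

\begin{proof}
By \eqref{sums}, the values $d,d'$ of two vectors of a planar resonant triad for $\mu\in\cG$ satisfy
\[
\Phi_\mu:=(d_p-d-d')(d_q-d-d')-dd'=0 .
\]
Passing to the coordinates of the other component of $\cO$ replaces $d$ by $1-d$. Enumerate the open subintervals of $\cO$ with rational endpoints. Suppose that $\nu_1,\dots,\nu_{n-1}$ have been chosen, and call their directions and the two axes old. We choose $\nu_n\in\cG$ in the $n$th interval so that:
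\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item its two oblique directions are new;
\item $\Phi_{\nu_n}\ne0$ on all pairs of old directions;
\item for $n'<n$, $\Phi_{\nu_{n'}}\ne0$ on all pairs made of a new direction and an old or new one.
\end{enumerate}
Condition (a) excludes finitely many values of $\vartheta$. Conditions (b) and (c) ask that finitely many rational functions of $\vartheta^2$ do not vanish, so it suffices to show that each of them has a pole. The functions $d_p=(1+p^2)^{-1}$ and $d_q=(1+q^2)^{-1}$ have simple poles at different points. At the pole of $d_q$ we have $d_p<0\le d+d'$, so the functions in (b) have a pole there. The functions in (c) have a double pole, since the quadratic part of $\Phi_{\nu_{n'}}$ is $d^2+dd'+d'^2$.
\end{proof}

For each $n$, choose a chain $\Gamma_n$ for $\nu_n$. Multiplying the bases successively by large primes, we arrange that the axial vectors of different chains are different. The chains are then disjoint. Let $[\phi_n]$ be the datum \eqref{seeds} on $\Gamma_n$, and define
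\begin{equation}\label{datum}
u_0=\sum_n\varepsilon_n[\phi_n],\qquad 0<\varepsilon_n\le2^{-n}\|[\phi_n]\|_{H^n}^{-1}.
\end{equation}
Then $u_0\in H^\infty$, and $P_\mu u_0=0$ for all $\mu$.

For the rest of this section, fix $\nu=\nu_n$ and $\Gamma=\Gamma_n$. The scaling $u\mapsto\varepsilon_n^{-1}u(t/\varepsilon_n)$, $N\mapsto N/\varepsilon_n$ allows us to assume $\varepsilon_n=1$. Write $u_0=[\phi_n]+W$, and let $\Gamma'$ be the spectrum of $W$.

No resonant triad for $\nu$ has one vector in $\Gamma'$ and another in $\Gamma\cup\Gamma'$. Indeed, by Lemma~\ref{lem_select} such a triad has a direction in $C_\nu$, so it has the form \eqref{shape}. One of the two given vectors is then oblique, and it must belong to $\Gamma$. The whole triad thus lies in $\Gamma$, which contradicts $\Gamma\cap\Gamma'=\emptyset$. By Lemma~\ref{lem_planar},
\begin{equation}\label{decouple}
B_\nu([\phi]+W',[\phi]+W')=B_\nu([\phi],[\phi])
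\end{equation}
whenever $\phi$ has the form \eqref{ansatz} and $W'$ is a multiple of $W$ or of a Fourier truncation of $W$. In particular,
\begin{equation}\label{Unu}
U_\nu(t)=[\phi(t)]+W,\qquad T_\nu=T_*,
\end{equation}
where $\phi(t)$ is the solution of Proposition~\ref{prop_blow}.

\subsection{Release of energy after the blow-up}

Proposition~\ref{prop_ci} shows that a force can be realized by an exact weak solution if its $H^{-1}$ norm is small compared with the missing energy. We now let such a force act as a friction. The missing energy starts arbitrarily small, and it reaches a fixed size just after $T_\nu$.

\begin{proposition}\label{prop_release}
Let $T_1>T_\nu$. There are constants $\cE_*,C>0$, numbers $E_J\downarrow\|u_0\|_{L^2}^2$, and smooth curves $U^J:[0,\infty)\to H^\infty$ with $P_\nu U^J=0$ and $U^J(0)\to u_0$ as $J\to\infty$, such that
\[
F^J=\partial_tU^J+B_\nu(U^J,U^J),\qquad \cE^J=E_J-\|U^J\|_{L^2}^2
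\]
satisfy
\[
\cE^J>0,\qquad12\|F^J\|_{H^{-1}}\le\cE^J,\qquad \cE^J\ge\cE_*\ \text{ for }t\ge T_1,\qquad \|U^J\|_{L^2}+\|F^J\|_{H^{-1}}\le Ce^{-t/C}.
\]
\end{proposition}

\begin{proof}
The constants below do not depend on $J$. Put $E_J=\|u_0\|_{L^2}^2+(\rho\lambda)^{-J}$.

\step{Step 1. Truncation}
Define $U^J(0)$ from $u_0$ by deleting the seeds $a_j,b_j$ with $j\ge J'$, and by replacing $W$ with its truncation $W'$ to $|\xi|\le J'$. Consider the span of $W'$ and of the chain coordinates $y_j$ ($j\le J'$) and $a_j=b_j\in\bbR$ ($j<J'$). By \eqref{chain} and \eqref{decouple}, this finite-dimensional space is invariant under \eqref{LS}. The solution with datum $U^J(0)$ is therefore global.

By continuous dependence and \eqref{recoil}, we can choose $J'>J$ so that this solution satisfies
\begin{equation}\label{start}
M_j\le2-(\rho r)^{j+1}\qquad\text{for all }j\le J
\end{equation}
at time $t_J$. Since $\dot M_j\le0$, \eqref{start} still holds at time $T_\nu$.

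\step{Step 2. The force}
Take smooth functions $\chi_1,\chi_2$ with values in $[0,1]$. Let $\chi_1\not\equiv0$ be supported in $(T_\nu,T_1)$, and let $\chi_2=0$ for $t\le T_1$ and $\chi_2=1$ for $t\ge T_1+1$. We define $U=U^J$ by the following ordinary differential equation in the same space:
\[
\partial_tU+B_\nu(U,U)=\chi_1\frac{\cE}{12}\,\frac{\Delta\mathcal Y}{(1+\|\mathcal Y\|_{H^1}^2)^{1/2}}-\varepsilon\chi_2U,\qquad\cE=E_J-\|U\|_{L^2}^2 .
\]
Here $\mathcal Y$ is the part of $U$ on the axial vectors of $\Gamma$, and $\varepsilon>0$ will be chosen later. We have $\cE(0)\ge(\rho\lambda)^{-J}$ and
\begin{equation}\label{edot}
\dot\cE=\chi_1\frac\cE6\,\frac{\|\mathcal Y\|_{H^1}^2}{(1+\|\mathcal Y\|_{H^1}^2)^{1/2}}+2\varepsilon\chi_2\|U\|_{L^2}^2 .
\end{equation}
So $\cE$ is nondecreasing and $U$ is global. On $[0,T_1]$ the force has $H^{-1}$ norm at most $\cE/12$.

\step{Step 3. Growth of the missing energy}
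Let $t\in[T_\nu,T_1]$, and suppose that $\cE(t)\le1$. Choose $j\ge0$ with $(\rho\lambda)^{-j-1}<\cE(t)\le(\rho\lambda)^{-j}$. Then $j\le J$. On $[T_\nu,t]$, the force changes $\dot y_i$ by at most $C\lambda^i\cE(t)$. By \eqref{mom} and $a_j=b_j$,
\[
\dot M_j\le C(\rho\lambda)^j\cE(t)\le C\qquad\text{on }[T_\nu,t].
\]
With \eqref{start}, this gives
\[
M_j(t)\le C-(\rho r)^{j+1}\le C-\cE(t)^{-b},\qquad b=\frac{\log(\rho r)}{\log(\rho\lambda)}>0 .
\]
Hence $\|\mathcal Y\|_{H^1}\ge c\,\cE^{-b}-C$, by \eqref{mom}. It follows from \eqref{edot} that there is $\cE_1\in(0,1)$ such that
\[
\frac{\ud}{\ud t}\cE^b\ge c\chi_1\qquad\text{on $[T_\nu,T_1]$, as long as }\cE\le\cE_1 .
\]
Therefore $\cE(T_1)\ge\cE_*:=\min\{\cE_1,(c\int\chi_1)^{1/b}\}$.

Finally, $\|U\|_{H^{-1}}\le C\|u_0\|_{L^2}$, so we can fix $\varepsilon$ with $12\varepsilon\|U\|_{H^{-1}}\le\cE_*$. For $t\ge T_1+1$, we have $\|U\|_{L^2}\le e^{-\varepsilon(t-T_1-1)}\|u_0\|_{L^2}$ and $F^J=-\varepsilon U$. This gives the last bound.
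\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We use the set $\cD$ of Lemma~\ref{lem_select} and the datum \eqref{datum}. Part (ii) follows from \eqref{Unu} and Proposition~\ref{prop_blow}. For use in Theorem~\ref{thm_dich}, we prove (iii)--(v) along an arbitrary slow sequence with $\mu_k\to\nu\in\cD$. A constant sequence of ratios is a special case.

\step{Step 1. Classical solutions}
The solution $u_k$ is independent of $x_2$, and its transported quantity \eqref{ertel} vanishes initially. Hence $N_k\nabla_{\mu_k}\cdot u_k=-(\partial_1v_2\,\partial_3\theta-\partial_3v_2\,\partial_1\theta)$. The expression in parentheses is $\det\nabla R$, so
\begin{equation}\label{slave}
N_k\|P_{\mu_k}u_k\|_{L^2}\ \text{ is comparable to }\ \|\det\nabla R\|_{H^{-1}} .
\end{equation}
This holds at every ratio. Together with Propositions~\ref{prop_global} and~\ref{prop_conv}, it proves (i).

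The first limit in (iii) follows from (ii) and Proposition~\ref{prop_conv}. For the second, fix $j$. On $[0,t_j]$, the solution $u_k$ equals $e^{-\tau L_\nu}([\phi(t)]+W)$ with $\tau=N_kt$, up to an error that tends to zero in every $H^s$. A Jacobian is a divergence, so the terms of $\det\nabla R$ that involve $W$ are bounded in $H^{-1}$ by $C\|W\|_{H^3}\|u_0\|_{L^2}$.

By \eqref{linear}, the remaining term is $\alpha\beta\det\nabla^2\varphi$, where $\varphi_\xi=\phi_\xi\sin(\omega(\xi)\tau)/\omega(\xi)$. Its mean in $Z$ is $-\frac12\alpha\beta\,\partial_X^2$ applied to the mean in $Z$ of $(\partial_Z\varphi)^2$. The wave numbers $m_i$ and $\frac12(\lambda\pm1)m_i$ of \eqref{ansatz} in the variable $Z$ are all distinct, since $\lambda\ge4$. The Fourier coefficient of this term at $(2h_j,0)$ is therefore
\[
h_j^2\,a_j(t)^2\,\big(c'\sin^2\omega_p\tau-c''\sin^2\omega_q\tau\big),
\]
with $c',c''>0$ independent of $j$. The last factor has a positive mean square in $\tau$, because $\omega_p\ne\omega_q$. Taking $t$ near $t_j$ and using \eqref{slave} and \eqref{recoil}, we find
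\[
\liminf_{k\to\infty}N_k\sup_{t\le t_j}\|P_{\mu_k}u_k\|_{L^2}\ge c\lambda^ja_j(t_j)^2-C\ge c(\lambda r^2)^j-C .
\]
Letting $j\to\infty$ proves (iii).

\step{Step 2. A criterion for attainability}
Let $w=P_\nu w$ be smooth with $w(0)=0$, and put $\widetilde U^J=U^J+w$. We claim that $w$ is attainable if, for every $J$,
\begin{equation}\label{crit}
6\Big(\|F^J\|_{H^{-1}}+\|\partial_tw+B_\nu(w,w)\|_{H^{-1}}+2\|w\|_{L^\infty}\|U^J\|_{L^2}\Big)<\cE^J-\|w\|_{L^2}^2\quad\text{on }[0,T].
\end{equation}
Since $e^{-\tau L_\nu}w=w$, each of $B_\nu(w,U^J)$ and $B_\nu(U^J,w)$ has $H^{-1}$ norm at most $\|w\|_{L^\infty}\|U^J\|_{L^2}$. Also, $w$ is orthogonal to $U^J$. So \eqref{crit} implies
\[
6\|\partial_t\widetilde U^J+B_\nu(\widetilde U^J,\widetilde U^J)\|_{H^{-1}}<E_J-\|\widetilde U^J\|_{L^2}^2 .
\]
Apply Lemma~\ref{lem_avg} to $\widetilde U^J$. For large $k$, the resulting fields satisfy \eqref{sub} with $E=E_J$. Proposition~\ref{prop_ci} then gives, for $k\ge k(J)$, conservative solutions with
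\[
\|u^{(k,J)}\|_{L^2}^2=E_J,\qquad\sup_{[0,T]}\big\|u^{(k,J)}-e^{-tN_kL_{\mu_k}}\widetilde U^J\big\|_{H^{-1}}\le1/J .
\]
Let $u^{(k)}=u^{(k,J)}$, where $J\to\infty$ slowly with $k$. Then $u^{(k)}(0)\to u_0$ in $H^{-1}$, and the $L^2$ norms converge. So the data converge strongly in $L^2$.

Since $P_{\mu_k}\to P_\nu$ in operator norm and $P_\nu\widetilde U^J=w$, we get $P_\nu u^{(k)}\to w$ in $C([0,T];H^{-1})$. Dividing \eqref{UEQ} by $N_k$ shows that every weak limit of $u^{(k)}$ lies in the kernel of $L_\nu$. Hence $u^{(k)}\rightharpoonup w$.

\step{Step 3. Choice of the balanced field}
Let $w$ be as in (iv). For $t\le T_1$, \eqref{crit} follows from $12\|F^J\|_{H^{-1}}\le\cE^J$ and $\cE^J>0$. For $t\ge T_1$, the terms that contain $w$ add up to at most $C(\varepsilon_0+\varepsilon_0^2)$. This is less than $\cE_*/2$ for small $\varepsilon_0$, which proves (iv).

For (v), note that $B_\nu(w_*,w_*)=P_\nu B(w_*,w_*)=0$. Take $T_1=T_\nu+1$ and $w=\chi(t)w_*$. Here $\chi$ is smooth, $0\le\chi\le1$, $|\chi'|\le1/T'$, $\chi=0$ for $t\le T'$, and $\chi=1$ for $t\ge T_2:=3T'$. For $t\le T'$, \eqref{crit} holds as before. For $t\ge T'$, its left side is at most $C(e^{-T'/C}+1/T')$, and its right side is at least $\|u_0\|_{L^2}^2-\|w_*\|_{L^2}^2-Ce^{-T'/C}$. So \eqref{crit} holds if $T'$ is large.
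\end{proof}

\section{Proofs of Theorem~\ref{thm_dich} and Corollary~\ref{cor_stair}}

\begin{proof}[Proof of Theorem~\ref{thm_dich}]
The convergence statements follow from Proposition~\ref{prop_conv}, since $U_\nu^\circ$ is global by Proposition~\ref{prop_global}. The last statement was proved in the previous section.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_stair}]
By Lemma~\ref{lem_planar}, $B_\mu([\phi],[\phi])=0$ for $\mu\notin\cR\cup\{1\}$. Hence $B^\circ_\nu([\phi],[\phi])=0$ for every $\nu$. For $\nu\in\cD$ the system \eqref{chain} is nontrivial, so $\cD\subset\cR_*$.

Let $T$ be smaller than the uniform local existence time. Write $U^{N,\mu}=e^{tNL_\mu}u$, where $u$ is the classical solution with datum $u_0$. All limits below are in $C([0,T];H^0)$. By Proposition~\ref{prop_conv}, $U^{N,\mu}\to U_\mu$ for fixed $\mu$. Given $\mu_k\to\nu$ with $\mu_k\ne\nu$, choose $N_k$ so large that the sequence is fast and $U^{N_k,\mu_k}-U_{\mu_k}\to0$. The same proposition gives $U^{N_k,\mu_k}\to U^\circ_\nu$. Thus
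\[
\lim_{\mu\to\nu,\ \mu\ne\nu}U_\mu=U^\circ_\nu .
\]
If $\nu\notin\cR_*$, then $U^\circ_\nu=U_\nu$. If $\nu\in\cR_*$, the two solutions have different derivatives at $t=0$, unless $(B_\nu-B_\nu^\circ)(u_0,u_0)=0$. The zero set of a nonzero continuous quadratic map is closed and nowhere dense. Since $\cR_*$ is countable, Baire's theorem gives the required set of data.

For fixed $N$, an $L^2$ energy estimate shows that $U^{N,\mu}$ is continuous in $\mu$. The convergence therefore cannot be uniform on an open interval that meets $\cD$. Finally, suppose that it is not uniform on a compact subset of $[\frac12,2]\setminus\{1\}$. Then $U^{N_k,\mu_k}-U_{\mu_k}$ stays away from zero for some $N_k\to\infty$ and $\mu_k\to\nu\notin\cR\cup\{1\}$. But both terms tend to $U_\nu$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm_as}}

\begin{proof}[Proof of Theorem~\ref{thm_as}]
The coefficients in \eqref{class} decrease rapidly almost surely, and the statement for $\mu\notin\cR$ is contained in Proposition~\ref{prop_global}. Since $\cD$ is countable, it suffices to treat one $\mu\in\cD$.

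Let $\Gamma$ be the chain of $\mu$ with the least base. Every planar resonant triad that meets $\Gamma$ lies in $\Gamma$, so the part of $U_\mu$ with spectrum in $\Gamma$ solves \eqref{LS} by itself. Its initial stream function is odd in $Z$. It therefore has the form \eqref{ansatz} and obeys \eqref{chain} on $[0,T_\mu)$.

Initially, $a_j$ is purely imaginary and $b_j$ is real. Moreover $|a_j(0)|=h_j|\phi_{mn}|/c_1$ for an index with $m+n\le C\lambda^j$. By the Borel--Cantelli lemma, there is almost surely a finite $C$ with
\[
|a_j(0)\pm b_j(0)|\ge|a_j(0)|\ge e^{-C(j+1)^2}\qquad\text{for all }j .
\]
Also $M_\infty=\sum\rho^jy_j(0)$ is a nondegenerate Gaussian, so it is almost surely nonzero.

Put $z_j=\rho y_j-y_{j+1}$. By \eqref{chain},
\[
(a_j\pm b_j)(t)=(a_j\pm b_j)(0)\exp\Big(\pm\lambda^j\int_0^tz_j\Big).
\]
The left sides are bounded in terms of the conserved energy. Hence $|\int_0^tz_j|\le C(j+1)^2\lambda^{-j}$ for all $t<T_\mu$, with $C$ independent of $t$. Since $y_j=\sum_{i\ge j}\rho^{j-i-1}z_i$, the same bound holds for $\int_0^ty_j$. On the other hand, \eqref{mom} and the smoothness of the solution show that $\sum\rho^jy_j$ is constant. Therefore
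\[
t\,|M_\infty|=\Big|\sum_j\rho^j\int_0^ty_j\Big|\le C\sum_j(j+1)^2(\rho/\lambda)^j<\infty\qquad\text{for all }t<T_\mu ,
\]
and $T_\mu$ is finite.
\end{proof}

\appendix
\section{Appendix}

\subsection{Global well-posedness without three-wave interactions}

The following result is essentially due to \cite{EM,BMNZ}.

\begin{proposition}\label{prop_global}
Let $\mu>0$ and $u_0\in H^\infty$. The equation $\partial_tU+B^\circ_\mu(U,U)=0$ has a global smooth solution $U_\mu^\circ$ with datum $u_0$. Both $P_\mu U_\mu^\circ$ and $P_\mu U_\mu$ coincide with $\nabla_\mu\psi^\mu$ where they are defined. If $\mu\notin\cR$, then $T_\mu=\infty$.
\end{proposition}

\begin{proof}
Let $\mathcal Q(u)=\operatorname{curl}v\cdot\nabla\theta$. By Ertel's theorem, smooth solutions of \eqref{main} transport $(\operatorname{curl}v+\Omega e_3)\cdot\nabla(\theta+Nx_3)$. Equivalently, they transport
\begin{equation}\label{ertel}
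\nabla_\mu\cdot u+N^{-1}\mathcal Q(u).
\end{equation}
Write this at $t=0$ for a fixed datum $u$ and all $N$, and collect the terms of order $N^0$. The result is
\[
\nabla_\mu\cdot B(u,u)=v\cdot\nabla(\nabla_\mu\cdot u)+\partial_\tau\mathcal Q(e^{-\tau L_\mu}u)\big|_{\tau=0}.
\]
Apply this to $u=e^{-\tau L_\mu}U$ and average in $\tau$. The last term drops out, $\nabla_\mu\cdot u$ does not depend on $\tau$, and the mean of $u$ is $P_\mu U$. So $\nabla_\mu\cdot B_\mu(U,U)$ is the derivative of $\nabla_\mu\cdot U$ along the velocity of $P_\mu U$. By passing to the limit in the ratio, the same holds for $B_\mu^\circ$. In both systems the balanced part $U^0=P_\mu U$ thus solves \eqref{QG}, and it is globally smooth.

Let $\bar B=B_\mu^\circ$, or $\bar B=B_\mu$ with $\mu\notin\cR$. Every term of \eqref{expand} retained by $\bar B$ has zero or two nonzero $\gamma_i$. Hence $U'=U-U^0$ solves the linear equation
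\[
\partial_tU'+\bar B(U^0,U')+\bar B(U',U^0)=0 .
\]
By \eqref{est}, $\frac{\ud}{\ud t}\|U'\|_{H^s}\le C\|U^0\|_{H^{s+1}}\|U'\|_{H^s}$. The solution is therefore global.
\end{proof}

\subsection{Averaging and convergence}

Let $N_k\to\infty$ and $\mu_k\to\nu$, and let $\Res_k$ be the operator \eqref{UEQ} with these parameters. If the sequence is slow, put $(\bar B,\bar U)=(B_\nu,U_\nu)$. If it is fast, or if it is arbitrary and $\nu\notin\cR\cup\{1\}$, put $(\bar B,\bar U)=(B_\nu^\circ,U_\nu^\circ)$.

\begin{lemma}\label{lem_avg}
For every smooth curve $U:[0,T]\to H^\infty$, there are smooth curves $\widetilde u_k$ such that
\[
e^{tN_kL_{\mu_k}}\widetilde u_k\to U,\qquad e^{tN_kL_{\mu_k}}\Res_k(\widetilde u_k)\to\partial_tU+\bar B(U,U)
\]
in $C([0,T];H^s)$ for every $s$.
\end{lemma}

\begin{proof}
By Fourier truncation and a diagonal argument, we may assume that $U$ has a fixed finite spectrum. By Lemma~\ref{lem_phase}, $N_k\Theta(\mu_k)\to0$ for the terms of \eqref{expand} retained by $\bar B$, and $|N_k\Theta(\mu_k)|\to\infty$ for the others. Let $\sum'$ denote the sum over the latter terms, and set
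\[
\widetilde u_k=e^{-tN_kL_{\mu_k}}\Big(U-{\sum}'\,\frac{e^{itN_k\Theta(\mu_k)}}{iN_k\Theta(\mu_k)}\,b_{\Theta,\mu_k}(U,U)\Big).
\]
The corrector is real and tends to zero in every $H^s$. Its time derivative cancels the non-retained terms of \eqref{expand}, up to $o(1)$. Its contribution to the nonlinearity is $o(1)$, by \eqref{est}.
\end{proof}

\begin{proposition}\label{prop_conv}
Suppose that $\bar U$ exists on $[0,T]$. For large $k$, the classical solution $u_k$ with datum $u_0$ exists on $[0,T]$, and $e^{tN_kL_{\mu_k}}u_k\to\bar U$ in $C([0,T];H^s)$ for every $s$. If $u^{(k)}$ are admissible solutions with $u^{(k)}(0)\to u_0$ in $L^2$, then $e^{tN_kL_{\mu_k}}u^{(k)}\to\bar U$ in $L^2$, uniformly on $[0,T]$. The QG approximation is valid on $[0,T]$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem_avg} to $\bar U$. The fields $\widetilde u_k$ are bounded in every $H^s$, and $\Res_k(\widetilde u_k)\to0$ in every $H^s$. Since $L_{\mu_k}$ is skew-adjoint, $f=u_k-\widetilde u_k$ satisfies
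\[
\frac{\ud}{\ud t}\|f\|_{H^s}\le C(\|\widetilde u_k\|_{H^{s+1}}+\|f\|_{H^s})\|f\|_{H^s}+\|\Res_k(\widetilde u_k)\|_{H^s}
\]
for $s\ge3$. A continuity argument gives the first claim.

For an admissible solution, test the equation with $\widetilde u_k$ and use the energy inequality. For $f=u^{(k)}-\widetilde u_k$, this gives
\[
\|f(t)\|_{L^2}^2\le\|f(0)\|_{L^2}^2+2\int_0^t\big(\|\nabla\widetilde u_k\|_{L^\infty}\|f\|_{L^2}^2+\|\Res_k(\widetilde u_k)\|_{L^2}\|f\|_{L^2}\big).
\]
Gr\"onwall's inequality gives the second claim. It implies that $P_\nu u^{(k)}\to P_\nu\bar U=\nabla_\nu\psi^\nu$. Dividing \eqref{UEQ} by $N_k$ shows that $u^{(k)}-P_\nu u^{(k)}\rightharpoonup0$.
\end{proof}

\subsection{Convex integration}

Here $N$ and $\mu$ are fixed. We adapt the perturbation step of \cite{DS} to four components.

\begin{proposition}\label{prop_ci}
Let $u:[0,T]\to H^\infty$ be a smooth curve and $E$ a constant such that
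\begin{equation}\label{sub}
6\|\Res(u)(t)\|_{H^{-1}}<E-\|u(t)\|_{L^2}^2\qquad\text{for all }t\in[0,T].
\end{equation}
Then $u$ is a limit in $C([0,T];H^{-1})$ of conservative solutions of \eqref{UEQ} whose squared $L^2$ norm is $E$.
\end{proposition}

\begin{proof}
It suffices to construct, for every small $\varepsilon>0$, a smooth curve $u'$ that satisfies \eqref{sub} and, on $[0,T]$,
\begin{equation}\label{onestep}
E-\|u'\|_{L^2}^2\le2\varepsilon,\qquad\|u'-u\|_{H^{-1}}\le\varepsilon,\qquad\|u'-u\|_{L^2}^2\le E-\|u\|_{L^2}^2 .
\end{equation}
Indeed, iterating with geometrically decreasing values of $\varepsilon$ gives a Cauchy sequence in $C([0,T];H^0)$ whose residuals tend to zero. Its limit is a conservative solution, as close to $u$ in $C([0,T];H^{-1})$ as we wish.

\step{Step 1. The stress}
We set $\partial_4=0$, and $(\dv S)_i=\sum_j\partial_jS_{ij}$ for $4\times4$ matrices. Let $f=\Delta^{-1}\Res(u)$ and $S_{ij}=\partial_if_j+\partial_jf_i$. Then $S$ is trace-free, $\dv S=\Res(u)$, and $\|S\|_{L^2}=\sqrt2\|\Res(u)\|_{H^{-1}}$. Since $4\sqrt2<6$, the function
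\[
\varphi(t)=\tfrac14\big(E-\varepsilon-\|u\|_{L^2}^2\big)-\int_\bbT(|S|^2+\varepsilon^2)^{1/2}
\]
is positive for small $\varepsilon$. The matrix $\Sigma=\big(\varphi+(|S|^2+\varepsilon^2)^{1/2}\big)\mathrm{Id}-S$ is then smooth and positive definite, and
\[
\bbP\dv\Sigma=-\Res(u),\qquad\int_\bbT\operatorname{tr}\Sigma=E-\varepsilon-\|u\|_{L^2}^2 .
\]

\step{Step 2. The perturbation}
Let $\Psi(t,\cdot):\bbT\to\bbR^3/2\pi\bbZ^3$ be the diffeomorphisms defined by $(\partial_t+v\cdot\nabla)\Psi=0$ and $\Psi_i(0,x)=x_i/\ell_i$. Put $\mathsf G=\operatorname{diag}(\nabla\Psi,1)$, where $(\nabla\Psi)_{ij}=\partial_j\Psi_i$. Nash's decomposition \cite{Nash,DS} gives finitely many $\zeta_l=(\zeta_l',\zeta_{l,4})\in\bbZ^4$ and smooth functions $\gamma_l(t,x)$ with
\[
\mathsf G\Sigma\mathsf G^\top=\sum_l\gamma_l^2\,\zeta_l\otimes\zeta_l .
\]
(Near any positive definite matrix, every symmetric matrix is a combination of finitely many fixed matrices $\zeta\otimes\zeta$, $\zeta\in\bbZ^4$, with positive affine coefficients. One glues these local formulas with a partition of unity by squares.) With $\mathsf b_l=\gamma_l\mathsf G^{-1}\zeta_l$, we have $\Sigma=\sum\mathsf b_l\otimes\mathsf b_l$.

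Choose smooth functions $g_l$ on $\bbR^3/2\pi\bbZ^3$ with mean $0$, mean square $1$, pairwise disjoint supports, and $\zeta_l'\cdot\nabla g_l=0$. They can be supported in thin tubes around disjoint closed geodesics of directions $\zeta'_l$; any rational direction serves if $\zeta_l'=0$. For a large integer $n$, set
\[
w_0=\sum_l\mathsf b_l\,g_l(n\Psi),\qquad w=\bbP w_0,\qquad u'=u+w .
\]
Both $\partial_t+v\cdot\nabla$ and $\mathsf b_l\cdot\nabla$ annihilate $g_l(n\Psi)$. Hence
\begin{gather*}
\dv w_0=\sum(\dv\mathsf b_l)\,g_l(n\Psi),\qquad(\partial_t+v\cdot\nabla)w_0=\sum\big((\partial_t+v\cdot\nabla)\mathsf b_l\big)g_l(n\Psi),\\
\dv(u\otimes w_0)=\sum\dv(u\otimes\mathsf b_l)\,g_l(n\Psi),\qquad\dv(w_0\otimes w_0-\Sigma)=\sum\dv(\mathsf b_l\otimes\mathsf b_l)\,(g_l^2-1)(n\Psi).
\end{gather*}

\step{Step 3. The errors}
Each term on the right, and each term of $w_0$, is a fixed smooth function times $g(n\Psi)$, with $g$ of mean zero. Such a product is bounded. Writing $g$ as a divergence and integrating by parts shows that its mean and its $H^{-1}$ norm are $O(1/n)$, uniformly in $t$.

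It follows that $w_c=w-w_0=-\int_\bbT w_0-(\nabla,0)\Delta^{-1}\dv w_0$ tends to zero in $L^2$, with gradient bounded in $L^2$. So $w_c\to0$ in $L^4$. Since $\partial_tw=\bbP\partial_tw_0$,
\begin{align*}
\Res(u')=NL_\mu w+\bbP\Big[&(\partial_t+v\cdot\nabla)w_0+\dv(u\otimes w_0)+\dv(w_0\otimes w_0-\Sigma)\\
&+\dv\big((u+w_0)\otimes w_c+w_c\otimes(u+w_0)+w_c\otimes w_c\big)\Big].
\end{align*}
This tends to zero in $C([0,T];H^{-1})$ as $n\to\infty$, and so does $w$. Moreover, uniformly in $t$,
\[
\|w\|_{L^2}^2\to\int_\bbT\operatorname{tr}\Sigma,\qquad\|u'\|_{L^2}^2\to E-\varepsilon .
\]
Thus $u'$ satisfies \eqref{sub} and \eqref{onestep} for large $n$.
\end{proof}

\end{document}
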